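\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[letterpaper]{geometry}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\tn}{\tilde{\mathfrak{n}}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\halpha}{\check{\alpha}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{re}[equation]{Remark}
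\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A Hilbert--Mumford criterion for Kac--Moody algebras]{A Hilbert--Mumford criterion and\\ branching cones for Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a symmetrizable Kac--Moody algebra acting on a graded commutative domain $R$. Under natural finiteness hypotheses, we prove a Hilbert--Mumford criterion for this action. Namely, the closure of the moment set of $R$ is the dominant part of the intersection of the closed convex hulls of the weights of the unipotent translates of a very general point. In finite type this is a theorem of Franz, building on work of Mumford and Brion.

We deduce a solution of the asymptotic branching problem for pairs of Kac--Moody algebras: the closure of the branching cone is cut out by inequalities indexed by Schubert calculus. This extends the theorem of Berenstein and Sjamaar to all symmetrizable types. It applies to coset pairs and winding subalgebras in affine type, and to Levi, root and folded subalgebras in indefinite type.
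\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{In what follows $\g$ is a symmetrizable Kac--Moody algebra over $\C$, of any type, with Cartan subalgebra $\h$, and $L(\lambda)$ is its simple module of highest weight $\lambda$.}

The convex hull of the weights of an integrable highest weight module solves the simplest asymptotic branching problem, that of restriction to the Cartan subalgebra. Dhillon and Khare \cite{DK} classified its faces, and found that in infinite type it is seldom a polyhedron and need not be closed. In this paper we take up the general problem. Given a Kac--Moody algebra $\tg$ containing $\g$, for which $(\Lambda,\mu)$ does some $L(N\mu)$ occur in the simple $\tg$-module $\tilde L(N\Lambda)$? More generally, given a graded commutative algebra $R$ on which $\g$ acts, which $L(N\mu)$ occur in $R_N$?

Suppose first that all the algebras are of finite type. By Mumford \cite[Appendix]{Ness} and Brion \cite{Brion}, the weights $\mu$ in the second question are the rational points of a polytope, the moment polytope. The Hilbert--Mumford criterion expresses it through convex hulls of weights; the formulation closest to ours is due to Franz \cite{Franz}. For the first question the criterion leads to Schubert calculus. This was carried out by Klyachko \cite{Kly} for tensor products in type $A$, and by Berenstein--Sjamaar \cite{BS} for arbitrary pairs. Their inequalities were later pruned by Belkale--Kumar \cite{BeK} and Ressayre \cite{R1}.

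In infinite type, the published results that we know of concern particular pairs. For Cartan subalgebras see \cite{AP,KP,DK}, and for winding subalgebras in rank two see \cite{Ng}. For diagonal embeddings, Brown--Kumar \cite{BrK} found necessary inequalities, Ressayre \cite{R2} proved them sufficient in untwisted affine type, and Kumar--Ressayre \cite{KR} produced faces. Ressayre points out that the Hilbert--Mumford theorem has no known generalization to this setting, and he replaces it by an induction on Levi subalgebras. There are three obstacles to such a generalization:
\begin{enumerate}[(i)]
\item The usual proofs rest on the Cartan decomposition of a reductive group, over $\C$ or over $\C((t))$. It fails for Kac--Moody groups.
\item The ring of highest weight vectors need not be finitely generated, so a supporting hyperplane need not contain the weight of any of its elements.
\item A destabilizing direction may lie outside the Tits cone, where there is no Schubert calculus.
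\end{enumerate}

We prove the criterion for all symmetrizable $\g$, and use it to determine the closure of the branching cone of a general pair. Instead of moving a point along its orbit, we move highest weight vectors. From a highest weight vector $f\in R_N$ and a weight vector $a\in R_1$ one can form a new highest weight vector $\{f,a\}$, possibly zero. Near a supporting hyperplane many of these must vanish, or else we could walk across the hyperplane. Each vanishing is a differential equation of bounded order for $f$. We evaluate these equations at a point chosen by a maximum principle and let $N\to\infty$. In the limit, they say that a unipotent translate of the point has no weights beyond the hyperplane.

\section{Statement of results}\label{Sresults}

Fix an integral element $h_0\in\h$ that is positive on the simple roots. We call a $\g$-module $M$ \emph{admissible} if it is integrable with integral weights, and for each $t\in\R$ the sum $M^{\geqslant t}$ of the weight spaces on which $h_0\geqslant t$ is finite-dimensional. Let $U$ be the pro-unipotent group of $\n^+$, which acts on $M$ and on its full dual $M^*$. For $y\in M^*$ set
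\[
\wt y:=\{\nu : y|_{M_\nu}\neq0\},
\]
and call $y$ \emph{finite} if this set is finite.

\begin{defn}
Let $R=\bigoplus_{N\geqslant0}R_N$ be a graded commutative domain with $R_0=\C$, on which $\g$ acts by derivations of degree zero. Suppose $R$ is generated by a nonzero admissible module $M=R_1$, and write $X\subset M^*$ for the set of $\C$-points of $R$. We say $R$ is a \emph{$\g$-domain} if no nonzero element of $R$ vanishes at all finite points of $X$. Its \emph{moment set} is
\[
\Delta(R):=\{\kappa/N : N\geqslant1,\ L(\kappa)\subset R_N\}.
\]
\end{defn}

Examples are $\Sym M$, the coordinate ring of the cone over the orbit of a finite covector under the Kac--Moody group, and the algebras $\bigoplus_N\tilde L(N\Lambda)$ considered below. A point of $\overline{\Delta(R)}$ is \emph{regular} if it lies on no wall of the dominant chamber $D$ except those that contain all of $\Delta(R)$. A statement holds for \emph{very general} $y\in X$ if it holds off countably many homogeneous hypersurfaces. Our first main result is the following.

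\begin{theo}\label{THM}
Let $R$ be a $\g$-domain and let $y\in X$ be very general.
\begin{enumerate}
\item We have
$\displaystyle\ \overline{\Delta(R)}=D\cap\bigcap_{u\in U}\overline{\conv}\,\wt(uy).$
\item If $\xi\in\h_\R$ attains its maximum $c$ on $\overline{\Delta(R)}$ at a regular point, then there is $u\in U$ such that $\xi\leqslant c$ on $\wt(uy)$.
\end{enumerate}
\end{theo}

In finite type, Theorem \ref{THM}(1) is the result of \cite{Franz}, and our argument gives a new proof. To our knowledge it is new in infinite type. The closure cannot be dropped, already for a Cartan subalgebra acting on $\bigoplus_N\tilde L(N\Lambda)$ \cite[Theorem 2.5]{DK}. By convexity, however, every rational point in the relative interior of $\overline{\Delta(R)}$ lies in $\Delta(R)$.

For symmetric algebras the criterion becomes linear algebra, as in the finite-dimensional work of Vergne--Walter \cite{VW}. Write $M_{\xi>c}$ for the sum of the weight spaces on which $\xi>c$.

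\begin{cor}\label{Csym}
Let $M\neq0$ be admissible. Then $\overline{\Delta(\Sym M)}$ is cut out of $D$ by the inequalities $\xi\leqslant c$ for which some $y\in M^*$ vanishes on $M_{\xi>c}$ and satisfies $y(\n^+a)\neq0$ for all nonzero $a\in M_{\xi>c}$.
\end{cor}

We now turn to branching. Let $\tg$ be a second symmetrizable Kac--Moody algebra; we mark the objects attached to it with a tilde.

\begin{defn}
A homomorphism $\iota:\g\to\tg$ with kernel in $\h$ is \emph{admissible} if it maps $\h_\Z$ to $\tilde\h_\Z$, the element $\iota(h_0)$ is dominant with finite stabilizer in $\tilde W$, and every integrable $\tilde L(\Lambda)$ is integrable for $\g$. Its \emph{branching cone} is
\[
\Gamma:=\{(\Lambda,\mu)\text{ rational dominant} : L(N\mu)\subset\tilde L(N\Lambda)\text{ for some }N\geqslant1\}.
\]
We write $\Gamma(\Lambda)$ for the fiber over $\Lambda$.
\end{defn}

For suitable choices of positive roots and of $h_0$, this covers all reductive pairs in finite type, as well as:
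\begin{enumerate}[(a)]
\item affinizations of inclusions of semisimple Lie algebras, i.e.\ the pairs of coset conformal field theory \cite{GKO}, and winding subalgebras \cite{KW};
\item Cartan and Levi subalgebras, and more generally the subalgebras generated by $\tilde\h$ and the $\mathfrak{sl}_2$-triples of linearly independent positive real roots, no difference of which is a root;
\item subalgebras obtained by folding a diagram, and diagonal subalgebras.
\end{enumerate}

Let $\Fl=\tilde G/\tB$ be the flag ind-variety of $\tg$, with Schubert varieties $\Fl_w$. For $v\in\tilde W$, let $Y_v\subset\Fl_v$ be the closure of the $U$-orbit of the point $v\tB$. Its homology class expands as
\[
[Y_v]=\sum_w c_v^w\,[\Fl_w],\qquad c_v^w\in\Z^{\geqslant0}.
\]
Thus $c_v^w$ is the degree on $Y_v$ of the Schubert class dual to $\Fl_w$.

\begin{theo}\label{Tbranch}
Let $\iota:\g\to\tg$ be admissible. Suppose that no indecomposable factor of $\tg$ of infinite type has all its Chevalley generators in $\iota(\g)$. Then $\overline\Gamma$ consists of the real dominant pairs $(\Lambda,\mu)$ satisfying
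\begin{equation}\label{Eineq}
(\xi,\mu)\leqslant(w\eta,\Lambda)
\end{equation}
for all $v,w\in\tilde W$ with $c_v^w\neq0$, all $\xi\in\h_\R$, and all dominant $\eta\in\tilde\h_\R$ with $\iota(\xi)=v\eta$. If $\Lambda$ is integral and strictly dominant, the same inequalities cut out $\overline{\Gamma(\Lambda)}$.
\end{theo}

For fixed $v$ the allowed $\xi$ form a rational polyhedral cone, so \eqref{Eineq} amounts to a countable list. In finite type Theorem \ref{Tbranch} is a form of the main result of \cite{BS}. For $\g=\tilde\h$ it gives the half-space representation in \cite[\S9]{DK}, and for diagonal embeddings it gives the inequalities of \cite{BrK}. Our interest is in general pairs, for which we know of no earlier description, even a conjectural one. The hypothesis on $\iota(\g)$ cannot be omitted; see Remark \ref{Rsharp}.

By \cite{DK}, each face of the convex hull of the weights is exposed by a functional in the Tits cone. We obtain the following counterpart.

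\begin{theo}\label{Tfaces}
In the setting of Theorem \ref{Tbranch}, let $\Lambda$ be integral and strictly dominant. Suppose $\xi\in\h_\R$ attains its maximum $c$ on $\overline{\Gamma(\Lambda)}$ at a regular point. Then $\iota(\xi)$ lies in the closure of the Tits cone of $\tg$. If it lies in the Tits cone, then $\xi\leqslant c$ is one of the inequalities \eqref{Eineq}.
\end{theo}

\subsection*{Organization of the paper}
Section \ref{Snot} fixes notation. Section \ref{Sprod} proves an inequality for products of sections on the flag variety, and Section \ref{Sasym} uses it to study highest weight vectors of large degree. Theorem \ref{THM} and Corollary \ref{Csym} are proved in Section \ref{SHM}, and Theorems \ref{Tbranch} and \ref{Tfaces} in Section \ref{Sbranch}.

\section{Notation and preliminaries}\label{Snot}

\subsection{Kac--Moody algebras}
Our references are \cite{Kac,Kumar}. Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with $I$ finite and possibly empty. Fix a lattice $\h_\Z$, linearly independent elements $\halpha_i\in\h_\Z$, and elements $\alpha_i\in\h_\Z^*$ with $(\halpha_i,\alpha_j)=a_{ij}$. Let $\g=\n^-\oplus\h\oplus\n^+$ be the associated algebra, with Chevalley generators $e_i,f_i$.

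To include example (a), we do not ask the $\alpha_i$ to be linearly independent, only that some $h_0\in\h_\Z$ be positive on all of them. Accordingly the root lattice $Q$, which grades $\g$, is the free abelian group on the symbols $\alpha_i$, and $Q^+$ is its positive cone. For $\tg$ we do assume that the simple roots are independent.

Write $\lambda_i:=(\halpha_i,\lambda)$. A choice of symmetrizer $(d_i)$ gives the invariant form on $[\g,\g]$, and the pairing $(\lambda|\beta)=\sum_i b_id_i\lambda_i$ for $\beta=\sum_i b_i\alpha_i\in Q$. Let $\{E_b\}$ be a basis of $\n^+$, with $E_b$ homogeneous of degree $\beta_b\in Q^+$, and let $\{F_b\}$ be the dual basis of $\n^-$. The group $U$ consists of the group-like elements of $\prod_{\beta}U(\n^+)_\beta$. It is an inverse limit of unipotent algebraic groups, and acts on each $M^{\geqslant t}$ through one of them.

\subsection{Integrable modules}
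Let $\lambda$ be dominant integral and let $v_\lambda\in L(\lambda)$ be a highest weight vector. Let $\deg$ be the operator on $L(\lambda)$ acting on $U(\n^-)_{-\beta}v_\lambda$ by the height of $\beta$; we call its eigenvalue the \emph{depth}. Write $L(\lambda)^\vee$ for the graded dual.

Let $G$ be the group generated by the operators $\exp(ce_i)$ and $\exp(cf_i)$, $c\in\C$, on integrable modules. Let $K\subset G$ be generated by the $\exp(ce_i-\bar cf_i)$. We use the following standard facts.
\begin{enumerate}[(F1)]
\item Every admissible module is a direct sum of modules $L(\lambda)$, and $L(\lambda)\simeq U(\n^-)/\sum_iU(\n^-)f_i^{\lambda_i+1}$ \cite[Theorem 10.7, Corollary 10.4]{Kac}.
\item $L(\lambda)$ has a $K$-invariant positive definite Hermitian form, with $\|v_\lambda\|=1$, for which the spaces $U(\n^-)_{-\beta}v_\lambda$ are orthogonal \cite[Theorem 11.7]{Kac}.
\item The operator $\sum_bF_bE_b$ acts on $U(\n^-)_{-\beta}v_\lambda$ by the scalar
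\[
c_\beta(\lambda)=(\lambda+\rho|\beta)-\tfrac12(\beta|\beta),
\]
where $\rho_i=1$ for all $i$. This is the Casimir identity \cite[Chapter 2]{Kac}.
\item For each $g\in G$ there is $k\in K$ such that $gv_\lambda\in\C^\times kv_\lambda$ for all $\lambda$. This is the Iwasawa decomposition \cite{KP2}.
\end{enumerate}
Let $L(\omega_i)$ be the fundamental modules for $[\g,\g]$. Embedding $L(\lambda)$ in $\bigotimes_iL(\omega_i)^{\otimes\lambda_i}$ shows that
\begin{equation}\label{Emult}
\|t^{\deg}gv_\lambda\|=\prod_i\|t^{\deg}gv_{\omega_i}\|^{\lambda_i}\qquad(g\in G,\ t\in\C^\times).
\end{equation}

\subsection{Moment sets}
Let $R$ be a $\g$-domain. The groups $G$ and $U$ act on $R$ by automorphisms, and on $X$ by the rule $(gf)(y)=f(g^{-1}y)$. The group $G$ preserves finite points. By a highest weight vector of $R$ we mean a nonzero homogeneous weight vector killed by $\n^+$. Products of such vectors are again such, so $\Delta:=\Delta(R)$ is closed under rational convex combinations. Put
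\begin{align*}
S&:=\{i\in I:\mu_i=0\text{ for all }\mu\in\Delta\},\\
D^\circ&:=\{\mu\in\h_\R^*:\mu_i=0\text{ for }i\in S,\ \mu_i>0\text{ for }i\notin S\}.
\end{align*}
The regular points of $\overline\Delta$ are those in $D^\circ$, and they exist by convexity. Every highest weight vector of $R$ is killed by $f_i$ for $i\in S$. It is therefore fixed by the subgroup $K_S\subset K$ generated by the $\exp(ce_i-\bar cf_i)$ with $i\in S$.

\begin{lem}\label{Lsep}
If $\mu\in D\setminus\overline\Delta$, then some $\xi\in\h_\R$ attains its maximum $c$ on $\overline\Delta$ at a regular point, and has $(\xi,\mu)>c$.
\end{lem}

\begin{proof}
Join a regular point $\mu^0$ to $\mu$. The last point $\mu^1$ of $\overline\Delta$ on this segment is regular. Take $\mu'$ on the segment just beyond $\mu^1$. The point $\mu^2\in\overline\Delta$ nearest to $\mu'$ in a Euclidean metric is close to $\mu^1$, hence regular. The half-space supporting $\overline\Delta$ at $\mu^2$ with outer normal $\mu'-\mu^2$ contains $\mu^0$ but not $\mu'$, so it does not contain $\mu$.
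\end{proof}

Recall that a nonzero commutative $\C$-algebra of countable dimension has a $\C$-point. In particular very general points exist, both in $X$ and in $U$. For a finite set $\F$ of weights, put
\[
Z_\F:=\{y\in X:\wt(uy)\cap\F=\emptyset\text{ for some }u\in U\}.
\]

\begin{lem}\label{Ldich}
Either $Z_\F$ contains $\{q\neq0\}$ for some nonzero homogeneous $q\in R$, or some highest weight vector $q\in R$ vanishes on $Z_\F$.
\end{lem}

\begin{proof}
For $t\ll0$, the set $Z_\F$ is the preimage of a constructible cone in $(M^{\geqslant t})^*$, and $M^{\geqslant t}$ generates a finitely generated subdomain of $R$. So either $Z_\F$ or its complement has a nonzero homogeneous ideal. The ideal of $Z_\F$ is stable under $\h$ and $\n^+$, so if it is nonzero it contains a highest weight vector.
\end{proof}

\section{A product inequality on the flag variety}\label{Sprod}

A covector $s\in L(\kappa)^\vee$ defines a section of a line bundle on the flag variety, with pointwise norm $|s(kv_\kappa)|$, $k\in K$. The next result says that such a section cannot concentrate too sharply near the zeros of a fixed section. It is an analogue of Gelfond's inequality for polynomials, and is our substitute for compactness.

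\begin{pro}\label{Pprod}
Fix a dominant integral weight $\lambda$, a nonzero $r\in L(\lambda)^\vee$, and $d>0$. There is $\epsilon>0$ with the following property. Let $N\geqslant1$, and let $\kappa$ be dominant integral, with $\kappa_i\leqslant dN$ for all $i$ and $\kappa_i\geqslant N/d$ whenever $\lambda_i>0$. If $s\in L(\kappa)^\vee$ vanishes in depth greater than $dN$, then
\[
\sup_{k\in K}|s(kv_\kappa)|\,|r(kv_\lambda)|^N\geqslant\epsilon^N\sup_{k\in K}|s(kv_\kappa)|.
\]
\end{pro}

\begin{proof}
We may assume that the supremum on the right is $1$. Choose $k_0\in K$ with $|s(k_0v_\kappa)|\geqslant1/2$. All constants below are positive and depend only on $\lambda,r,d$.

We first show that $k_0v_\lambda$ has a definite amount of mass in bounded depth. By (F4) we have $|s(gv_\kappa)|\leqslant\|gv_\kappa\|$ for $g\in G$. The operator $t^{\deg}$ normalizes $G$ and fixes $v_\kappa$, so
\[
|s(t^{\deg}k_0v_\kappa)|\leqslant\|2^{-\deg}k_0v_\kappa\|\qquad\text{for }|t|=1/2.
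\]
Now $s(t^{\deg}k_0v_\kappa)$ is a polynomial in $t$ of degree at most $dN$. By the maximum principle and \eqref{Emult},
\[
\tfrac12\leqslant2^{dN}\prod_i\|2^{-\deg}k_0v_{\omega_i}\|^{\kappa_i}.
\]
Each norm here is at most $1$. Hence $\|2^{-\deg}k_0v_{\omega_i}\|\geqslant2^{-d(d+1)}$ whenever $\lambda_i>0$, and so $\|2^{-\deg}k_0v_\lambda\|\geqslant c_1$. As $k_0v_\lambda$ is a unit vector, there is a constant $d'$ such that its component in depth at most $d'$ has norm at least $c_1/2$.

Next, consider words in the elements $e_i-f_i$ and $\sqrt{-1}(e_i+f_i)$. Since $L(\lambda)^\vee$ is simple, finitely many words applied to $r$ span a space containing all covectors supported in depth at most $d'$. Choose a word $Z_1\cdots Z_m$ containing all of these as subwords, and put
\[
k(\theta):=\exp(\theta_1Z_1)\cdots\exp(\theta_mZ_m)\in K,\qquad\theta\in(\R/2\pi\Z)^m.
\]
Differentiating at $\theta=0$ shows that the span of the $r\circ k(\theta)$ contains those covectors. Therefore
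\[
p_1(\theta):=s(k(\theta)k_0v_\kappa),\qquad p_2(\theta):=r(k(\theta)k_0v_\lambda)
\]
satisfy $\max|p_1|\geqslant1/2$ and $\max|p_2|\geqslant c_2$.

A covector in $L(\kappa)^\vee$ of depth at most $n$ generates, under the $i$th copy of $\mathfrak{sl}_2$, a sum of simple modules of highest weight at most $\kappa_i+n\max_j|a_{ij}|$. Applying this $m$ times, we find that $p_1$ is a trigonometric polynomial of degree at most $c_3N$ in each variable. Likewise $p_2$ has degree at most $c_3$ in each variable.

Finally, let $\mathsf M(p)$ be the Mahler measure, i.e.\ the geometric mean of $|p|$ on the torus. It is multiplicative, and for $p$ of degree at most $n$ in each variable one has $4^{-nm}\max|p|\leqslant\mathsf M(p)\leqslant\max|p|$ \cite{Mahler}. Thus
\[
\max|p_1p_2^N|\geqslant\mathsf M(p_1)\,\mathsf M(p_2)^N\geqslant\tfrac12\bigl(4^{-2c_3m}c_2\bigr)^N.\qedhere
\]
\end{proof}

\section{Highest weight vectors of large degree}\label{Sasym}

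Let $R$ be a $\g$-domain. For a finite point $x\in X$, write $\Sigma_x$ for the set of pairs $(N,\kappa)$ such that some highest weight vector in $R_N$ of weight $\kappa$ is not identically zero on $Gx$. The aim of this section is the following.

\begin{pro}\label{Pstep}
Let $\F$ be a finite set of weights, and suppose the highest weight vector $q$ vanishes on $Z_\F$. Let $x$ be a finite point with $q(x)\neq0$, and let $\Omega\subset D^\circ$ be compact. Then for all sufficiently large $N$, if $(N,\kappa)\in\Sigma_x$ and $\kappa\in N\Omega$, we have $(N+1,\kappa+\nu)\in\Sigma_x$ for some $\nu\in\F$.
\end{pro}

We begin with two lemmas. In both, $q$ is a highest weight vector of weight $\lambda$, and $x$ is a finite point with $q(x)\neq0$. Moreover $\phi_n\in R_{N_n}$ are highest weight vectors of weights $\kappa_n$, none identically zero on $Gx$, with
\[
N_n\to\infty,\qquad\kappa_n/N_n\to\mu\in D^\circ.
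\]
For $y\in X$ with $q(y)\neq0$, define a linear form on $\n^-$ by $p_y(Y):=-(Yq)(y)/q(y)$.

The first lemma is an estimate of WKB type; compare \cite{BR} for polynomials in one variable.

\begin{lem}\label{Lwkb}
After passing to a subsequence, there are points $y_n\in Gx$, converging on each weight space to a point $y\in X$, with $\phi_n(y_n)\neq0$ and $q(y)\neq0$, such that
\begin{equation}\label{Ewkb}
\lim_n\frac{(Y_1\cdots Y_m\phi_n)(l^{-1}y_n)}{N_n^m\,\phi_n(y_n)}=\prod_{j=1}^mp_{l^{-1}y}(Y_j)
\end{equation}
for all $Y_1,\dots,Y_m\in\n^-$ and $l\in K_S$.
\end{lem}

\begin{proof}
Identify $U(\g)\phi_n$ with $L(\kappa_n)$ and $U(\g)q$ with $L(\lambda)$, so that $\phi_n=v_{\kappa_n}$ and $q=v_\lambda$. Evaluation at $x$ gives nonzero linear forms $s_n$ and $r$ on these modules. Since $x$ is finite, there is $t$ such that evaluation at $x$ kills every weight space of $R_N$ on which $h_0<Nt$. So $r\in L(\lambda)^\vee$, and $s_n$ vanishes beyond depth $O(N_n)$. Also $\lambda$ vanishes on $S$. Hence Proposition \ref{Pprod} applies for large $n$, with $d$ independent of $n$.

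Choose $k_n\in K$ at which $|s_n(kv_{\kappa_n})|\,|r(kv_\lambda)|^{N_n}$ is at least half of its supremum, and put $y_n:=k_n^{-1}x$. Then $\phi_n(y_n)\neq0$, and Proposition \ref{Pprod} gives $|q(y_n)|\geqslant\epsilon/2$. By (F1) and (F2), $|y_n(a)|=|x(k_na)|$ is bounded for each $a\in M$. So along a subsequence $y_n\to y\in X$, and $q(y)\neq0$.

Since $K_S$ fixes $\phi_n$ and $q$, the elements $k_nl$ have the same maximizing property as the $k_n$. It therefore suffices to treat $l=1$. By (F4) and \eqref{Emult}, for every $g\in G$ we have
\begin{equation}\label{Emax}
\left|\frac{(g\phi_n)(y_n)}{\phi_n(y_n)}\right|\,\left|\frac{(gq)(y_n)}{q(y_n)}\right|^{N_n}\leqslant2\prod_i\|gv_{\omega_i}\|^{(\kappa_n+N_n\lambda)_i}.
\end{equation}

The conjugates of the $f_i$ under products of the elements $\exp(cf_j)$ span $\n^-$, since their span contains each $f_i$ and is stable under each $\operatorname{ad}f_j$. By multilinearity we may assume that $Y_1,\dots,Y_m$ are such conjugates. Then
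\[
g(z):=\exp(z_1Y_1)\cdots\exp(z_mY_m),\qquad z\in\C^m,
\]
lies in $G$, and acts polynomially in $z$ on each vector. As $g(z)v_{\omega_i}-v_{\omega_i}$ is orthogonal to $v_{\omega_i}$, we have $\|g(z)v_{\omega_i}\|=1+O(|z|^2)$. Also, for small $z$ and uniformly in $n$,
\[
\frac{(g(z)q)(y_n)}{q(y_n)}=\exp\bigl(-\ell_n(z)+O(|z|^2)\bigr),\qquad\ell_n(z):=\sum_jz_j\,p_{y_n}(Y_j).
\]
So by \eqref{Emax}, the entire functions
\[
\psi_n(z):=e^{-N_n\ell_n(z)}\,\frac{(g(z)\phi_n)(y_n)}{\phi_n(y_n)}
\]
are bounded on the balls $|z|\leqslant N_n^{-1/2}$, uniformly for large $n$. Since $\psi_n(0)=1$, the Schwarz lemma shows that $\psi_n(z/N_n)\to1$ locally uniformly. That is,
\[
\frac{(g(z/N_n)\phi_n)(y_n)}{\phi_n(y_n)}\longrightarrow\exp\sum_jz_j\,p_y(Y_j)
\]
locally uniformly in $z$. Comparing coefficients of $z_1\cdots z_m$ gives \eqref{Ewkb}.
\end{proof}

The vectors in the next lemma are the values of step operators in the sense of Mickelsson \cite{Mick}, and the recursion for them is that of \cite{ABRR}. The element $u$ is modeled on the local structure theorem of \cite{BLV}.

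\begin{lem}\label{Lbracket}
With $y_n$ and $y$ as in Lemma \ref{Lwkb}, there is $u\in U$ with the following property. Let $a\in M_\nu$ be killed by $e_i$ for all $i\in S$. Then for large $n$ there is an element $\{\phi_n,a\}\in R_{N_n+1}$, of weight $\kappa_n+\nu$ and killed by $\n^+$, such that
\[
\lim_n\frac{\{\phi_n,a\}(l^{-1}y_n)}{\phi_n(y_n)}=y(ula)\qquad\text{for all }l\in K_S.
\]
\end{lem}

\begin{proof}
Write $\kappa=\kappa_n$. For large $n$ we have $e_i^{\kappa_i+1}a=0$ for all $i$. By (F1), the lowest weight module $L(\kappa)^\vee$ then has an $\n^+$-linear map to $M$ sending its generator to $a$. As $U(\n^+)a$ is finite-dimensional, this map is an $\n^+$-invariant tensor
\[
\tau=\sum_{\beta\in Q^+}\tau_\beta,\qquad\tau_\beta\in U(\n^-)_{-\beta}v_\kappa\otimes M,\qquad\tau_0=v_\kappa\otimes a.
\]
Let $\{\phi_n,a\}$ be the image of $\tau$ under the multiplication map $U(\g)\phi_n\otimes M\to R$.

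Invariance says that $(E_b\otimes1)\tau_\beta=-(1\otimes E_b)\tau_{\beta-\beta_b}$. Applying $F_b\otimes1$, summing over $b$, and using (F3), we obtain
\begin{equation}\label{Erec}
c_\beta(\kappa)\,\tau_\beta=-\sum_b(F_b\otimes E_b)\,\tau_{\beta-\beta_b}.
\end{equation}
If $\beta\neq0$ is supported in $S$, then $\tau_\beta=0$. For all other $\beta\neq0$ we have $c_\beta(\kappa_n)/N_n\to(\mu|\beta)>0$. Solving \eqref{Erec} for large $n$ gives
\[
\{\phi_n,a\}=\sum_{m\geqslant0}\ \sum_{b_1,\dots,b_m}(-1)^m\,\frac{(F_{b_m}\cdots F_{b_1}\phi_n)\,(E_{b_m}\cdots E_{b_1}a)}{\prod_{j=1}^mc_{\beta_{b_1}+\dots+\beta_{b_j}}(\kappa_n)},
\]
where $\beta_{b_1}$ is not supported in $S$. Only a fixed finite set of terms can be nonzero.

Let $\mathfrak u^\pm\subset\n^\pm$ be the sums of the root spaces not supported in $S$. The form $p_y$ vanishes on the remaining root spaces of $\n^-$, so $P_y:=\sum_bp_y(F_b)E_b$ lies in the completion of $\mathfrak u^+$. Let $\partial$ be the derivation acting in degree $\beta$ by $(\mu|\beta)$. It is invertible in every nonzero degree of $U(\mathfrak u^+)$. So the completion of $U(\mathfrak u^+)$ contains a unique element $u_y$ with constant term $1$ such that
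\[
\partial u_y=-P_yu_y.
\]
Solving this equation degree by degree, and comparing with the previous formula and \eqref{Ewkb}, we see that the limit in the statement equals $(l^{-1}y)(u_{l^{-1}y}\,a)$.

The coproduct of $u_y$ and the element $u_y\otimes u_y$ both have constant term $1$, and both solve $\partial w=-(P_y\otimes1+1\otimes P_y)w$. Hence they agree, i.e.\ $u_y\in U$. Finally, $K_S$ fixes $q$, normalizes $\mathfrak u^\pm$, preserves the invariant form, and commutes with $\partial$. So $P_{l^{-1}y}=\Ad(l^{-1})P_y$, and by uniqueness $u_{l^{-1}y}=l^{-1}u_yl$. The limit is therefore $y(u_yla)$, and we take $u=u_y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pstep}]
Otherwise there is a sequence $\phi_n$ as above with $(N_n+1,\kappa_n+\nu)\notin\Sigma_x$ for all $n$ and all $\nu\in\F$. Take $y$ and $u$ from the two lemmas.

Fix $\nu\in\F$. Decompose $M$ into simple modules for the Levi subalgebra attached to $S$, and let $a$ be the highest weight vector of a summand having $\nu$ as a weight. If the weight of $a$ does not vanish on $S$, then $\{\phi_n,a\}=0$ by the definition of $S$. If it does, the summand is one-dimensional, so $a$ has weight $\nu$, and $\{\phi_n,a\}$ vanishes on $Gx$ by assumption. In both cases Lemma \ref{Lbracket} gives $y(ula)=0$ for all $l\in K_S$.

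The vectors $la$ span the summand, so $y(uM_\nu)=0$. Thus $\wt(u^{-1}y)$ misses $\F$, i.e.\ $y\in Z_\F$. This contradicts $q(y)\neq0$.
\end{proof}

\section{The Hilbert--Mumford criterion}\label{SHM}

We now show that the steps supplied by Proposition \ref{Pstep} would carry a highest weight across a supporting hyperplane.

\begin{pro}\label{Pwalk}
Suppose $\xi\in\h_\R$ attains its maximum $c$ on $\overline\Delta$ at a regular point $\mu$. Let $\F$ be a finite set of weights on which $\xi>c$. Then $Z_\F$ contains $\{q\neq0\}$ for some nonzero homogeneous $q\in R$.
\end{pro}

\begin{proof}
Suppose not. Then $\F\neq\emptyset$, and by Lemma \ref{Ldich} a highest weight vector $q$ vanishes on $Z_\F$. Fix a norm on $\h_\R^*$. Choose $\varrho>0$ such that the closed ball $\Omega$ of radius $\varrho$ about $\mu$, taken in the span of $D^\circ$, lies in $D^\circ$. Choose $\delta,\theta>0$ with
\[
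(\xi,\nu)\geqslant c+\delta,\qquad\theta\,|\nu-\mu|\leqslant\varrho/2\qquad\text{for all }\nu\in\F.
\]
Since $\mu\in\overline\Delta$, there is a highest weight vector $\phi\in R_{N_0}$, of weight $N_0\mu'$, with
\[
|\mu'-\mu|\leqslant\varrho/2,\qquad(\xi,\mu')\geqslant c-\theta\delta/2.
\]
As $R$ is a $\g$-domain, $\phi q$ is nonzero at some finite point $x$. Taking powers of $\phi$, we have $(N,N\mu')\in\Sigma_x$ for every positive multiple $N$ of $N_0$.

Take $N$ large, and apply Proposition \ref{Pstep} repeatedly, starting from $(N,N\mu')$. After $j\leqslant\theta N$ steps we reach a pair $(N+j,\kappa)\in\Sigma_x$ with
\[
|\kappa-(N+j)\mu|\leqslant N\varrho/2+j\varrho/(2\theta)\leqslant N\varrho.
\]
As $\kappa$ vanishes on $S$, it lies in $(N+j)\Omega$, and the proposition applies again. For $j=\lfloor\theta N\rfloor$ we get
\[
(\xi,\kappa)-(N+j)c\geqslant-N\theta\delta/2+j\delta>0.
\]
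This is impossible, since $\kappa/(N+j)\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
We impose countably many conditions on $y$. For each $(N,\kappa)$ with $L(\kappa)\subset R_N$, we choose a highest weight vector $\phi\in R_N$ of weight $\kappa$, and ask that $\phi(y)\neq0$. For each finite set $\F$ satisfying the first alternative of Lemma \ref{Ldich}, we ask that the corresponding $q$ not vanish at $y$.

To prove (2), consider the equations $(uy)(a)=0$ for $a\in M_{\xi>c}$. They are polynomial in $u\in U$. By Proposition \ref{Pwalk}, any finite number of them have a common solution. So they generate a proper ideal in the coordinate ring of $U$, which has countable dimension. Hence they all have a common solution.

For (1), let $\phi\in R_N$ be one of the chosen vectors, of weight $\kappa$. Then $\phi(uy)=\phi(y)\neq0$ for all $u\in U$. Since $\phi$ is a sum of products of $N$ weight vectors of $M$ with total weight $\kappa$, it follows that $\kappa/N\in\conv\wt(uy)$. This proves the inclusion $\subset$. The inclusion $\supset$ follows from (2) and Lemma \ref{Lsep}.
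\end{proof}

\begin{proof}[Proof of Corollary \ref{Csym}]
Let $V_t\subset(M^{\geqslant t})^*$ be the annihilator of $M^{\geqslant t}\cap M_{\xi>c}$. By equivariance and generic smoothness, the action map $U\times V_t\to(M^{\geqslant t})^*$ is dominant if and only if $\n^+y+V_t=(M^{\geqslant t})^*$ for some, equivalently for general, $y\in V_t$. Dually, this says that $y(\n^+a)\neq0$ for all nonzero $a\in M^{\geqslant t}\cap M_{\xi>c}$. So the condition in the corollary holds if and only if all these maps are dominant.

If they are, each highest weight vector of $\Sym M$ is nonzero on some $V_t$, whence $\xi\leqslant c$ on $\Delta$. Conversely, by Theorem \ref{THM}(2) they are dominant for the half-spaces of Lemma \ref{Lsep}.
\end{proof}

\section{Branching cones and Schubert calculus}\label{Sbranch}

Let $\iota:\g\to\tg$ be admissible. We often omit $\iota$ when $\h_\R$ and $U$ act through it. The hypothesis on $h_0$ implies that $\iota(\n^\pm)\subset\tn^\pm$, and that the eigenspaces of $h_0$ on $\tg$ and on $\tilde L(\Lambda)$ are finite-dimensional.

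Let $\tilde G\supset\tB\supset\tU$ be the Kac--Moody group of $\tg$ completed along the positive roots, and let $\tB^-$ be the uncompleted opposite Borel subgroup. Then $\tilde G=\bigsqcup_w\tB w\tB^-$ \cite[Theorem 6.2.8]{Kumar}. For a set $\Theta$ of positive roots closed under addition, write $\tU_\Theta$ for the corresponding subgroup of $\tU$. If $\Theta=\Theta_1\sqcup\Theta_2$ with both parts closed, then $\tU_\Theta=\tU_{\Theta_1}\tU_{\Theta_2}$ \cite[\S6.1]{Kumar}. We abbreviate, for instance, $\tU_{\zeta>0}$ for the subgroup attached to the positive roots on which $\zeta>0$.

For $\Lambda$ dominant integral, let $y_\Lambda\in\tilde L(\Lambda)^\vee$ be dual to the highest weight vector. The Cartan product makes $R=\bigoplus_N\tilde L(N\Lambda)$ a $\g$-domain, since the translates of $y_\Lambda$ under the minimal Kac--Moody group of $\tg$ are finite points and separate each $R_N$. Its moment set is $\Gamma(\Lambda)$. Each nonzero $\phi\in R_N$ gives a nonzero polynomial function $\tilde u\mapsto\phi(\tilde uy_\Lambda)$ on $\tU$. So Theorem \ref{THM} applies to $y=\tilde uy_\Lambda$ for very general $\tilde u\in\tU$.

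In this section $\wt$ refers to $\tilde\h$-weights. Since $y_\Lambda$ is an eigenvector for $\tB^-$,
\begin{equation}\label{Ebirk}
g\in\tB w\tB^-\quad\Longrightarrow\quad w\Lambda\in\wt(gy_\Lambda)\subset w\Lambda-\tilde Q^+.
\end{equation}

\subsection{Schubert inequalities}
Write $\Fl^w=\bigsqcup_{w'\geqslant w}\tB^-w'\tB/\tB$ for the opposite Schubert varieties. Recall that $\Fl^w$ meets $\Fl_{w'}$ if and only if $w\leqslant w'$, and that $\Fl^w\cap\Fl_w$ is a single point. Recall also that $w\leqslant w'$ implies $(w'\eta,\Lambda)\leqslant(w\eta,\Lambda)$ for dominant $\eta$ and $\Lambda$ \cite[Lemma 8.3.3]{Kumar}. The following form of Kleiman transversality is standard; we prove it by the degeneration argument of \cite{Hir}.

\begin{lem}\label{Lkleiman}
Let $Y\subset\Fl_v$ be an irreducible closed subvariety, with $[Y]=\sum c_{w'}[\Fl_{w'}]$. If $c_{w'}\neq0$ for some $w'\geqslant w$, then $Y$ meets $\tilde u\Fl^w$ for every $\tilde u\in\tU$. Otherwise it is disjoint from $\tilde u\Fl^w$ for general $\tilde u$.
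\end{lem}

\begin{proof}
The group $\tB$ acts on $\Fl_v$ through a connected solvable algebraic group. So the closure $Z$ of the orbit of $Y$ in the Chow variety contains a fixed cycle, which must be $z_0=\sum c_{w'}\Fl_{w'}$. Meeting $\Fl^w$ is a closed condition on $Z$, and $\Fl^w$ is stable under the torus. This gives the second assertion.

Now suppose $c_{w'}\neq0$ and $w'\geqslant w$, so that $\dim Y=\ell(w')$. The cycle $z_0$ meets $\Fl^{w'}$ in one point, near which $\Fl^{w'}\cap\Fl_v$ is cut out of $\Fl_v$ by $\ell(w')$ equations \cite[Lemma 7.3.10]{Kumar}. In the universal family over $Z$, these equations cut out a set of dimension at least $\dim Z$ at that point, and its fiber over $z_0$ is a point. So this set dominates $Z$. Hence every cycle in $Z$ meets $\Fl^{w'}\subset\Fl^w$.
\end{proof}

\begin{pro}\label{Pschub}
Let $\iota(\xi)=v\eta$ with $\eta$ dominant, and let $\Lambda$ be dominant integral.
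\begin{enumerate}
\item If $c_v^w\neq0$ and $L(\mu)\subset\tilde L(\Lambda)$, then $(\xi,\mu)\leqslant(w\eta,\Lambda)$.
\item Suppose that for very general $\tilde u\in\tU$ there is $u\in U$ with $\xi\leqslant c$ on $\wt(u^{-1}\tilde uy_\Lambda)$. Then $(w\eta,\Lambda)\leqslant c$ for some $w$ with $c_v^w\neq0$.
\end{enumerate}
\end{pro}

\begin{proof}
For $u\in U$ and $\tilde u\in\tU$, let $w'$ be determined by $\tilde u^{-1}uv\in\tB^-w'\tB$. Applying \eqref{Ebirk} to the inverse of this element shows that
\begin{equation}\label{Ehm}
\max\{(\xi,\nu):\nu\in\wt(u^{-1}\tilde uy_\Lambda)\}=(w'\eta,\Lambda).
\end{equation}

For (1), let $\phi\in\tilde L(\Lambda)$ be a highest weight vector for $\g$ of weight $\mu$. The complement of the open $U$-orbit in $Y_v$ has dimension less than $\ell(w)$. By Lemma \ref{Lkleiman}, for general $\tilde u$ the translate $\tilde u\Fl^w$ meets $Y_v$ and misses this complement. So there is $u$ with $w'\geqslant w$. We may also assume $\phi(\tilde uy_\Lambda)\neq0$. Then $\phi(u^{-1}\tilde uy_\Lambda)\neq0$, and \eqref{Ehm} gives $(\xi,\mu)\leqslant(w'\eta,\Lambda)\leqslant(w\eta,\Lambda)$.

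For (2), take $\tilde u$ very general, and $u$ as in the statement. Then $(w'\eta,\Lambda)\leqslant c$ by \eqref{Ehm}, and $Y_v$ meets $\tilde u\Fl^{w'}$. As there are only countably many $w'$, Lemma \ref{Lkleiman} gives $w\geqslant w'$ with $c_v^w\neq0$. Then $(w\eta,\Lambda)\leqslant(w'\eta,\Lambda)\leqslant c$.
\end{proof}

\subsection{Destabilizing directions and the Tits cone}
From now on $\iota$ satisfies the hypothesis of Theorem \ref{Tbranch}. It is used only in the following lemma.

\begin{lem}\label{Lideal}
Let $\xi\in\h_\R$. If the sum of the negative eigenspaces of $\xi$ on $\tn^+/\iota(\n^+)$ is finite-dimensional, then $\xi$ is bounded below on the positive roots of $\tg$.
\end{lem}

\begin{proof}
Suppose not. Opposite weights of $\h$ have equal multiplicities, both in $\g$ and in $\tg$. So $\tg_{\pm\gamma}\subset\iota(\g)$ for all positive roots $\gamma$ with $(\xi,\gamma)\ll0$.

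Let $J$ be the set of nodes $j$ such that $\xi$ is unbounded below on the positive roots $\gamma$ with $[\tilde e_j,\tg_\gamma]\neq0$. It is nonempty, because the $\tilde e_j$ generate $\tn^+$. By the invariant form and the Chevalley involution, the following four spaces are all zero or all nonzero:
\[
[\tilde e_j,\tg_\gamma],\qquad[\tilde f_j,\tg_{\gamma+\tilde\alpha_j}],\qquad[\tg_\gamma,\tg_{-\gamma-\tilde\alpha_j}],\qquad[\tg_{-\gamma},\tg_{\gamma+\tilde\alpha_j}].
\]
The last two show that $\tilde e_j,\tilde f_j\in\iota(\g)$ for $j\in J$.

If $j\notin J$, the first two show that $\tilde e_j$ and $\tilde f_j$ commute with $\tg_\gamma$ whenever $(\xi,\gamma)\ll0$. So the $j$th simple coroot vanishes on all such $\gamma$. If also $i\in J$, there are such roots of the form $\gamma$ and $\gamma+\tilde\alpha_i$, so $i$ and $j$ are not adjacent. Thus $J$ is a union of connected components of the diagram. Each of them has infinitely many roots, which contradicts the hypothesis on $\iota$.
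\end{proof}

\begin{pro}\label{Ptits}
Let $\Lambda$ be integral and strictly dominant. Suppose that for very general $\tilde u\in\tU$ there is $u\in U$ such that $\xi$ is bounded above on $\wt(u\tilde uy_\Lambda)$. Then $\iota(\xi+2\epsilon h_0)$ lies in the Tits cone for every $\epsilon>0$.
\end{pro}

\begin{proof}
Write $\tU^{(d)}$ for the quotient of $\tU$ by the subgroup attached to the roots with $h_0>d$. Because $(\Lambda|\alpha)>0$ for every positive root $\alpha$, the map $E\mapsto Ey_\Lambda$ is injective on $\tn^+$. So the orbit map
\begin{equation}\label{Eorbit}
\tU^{(d)}\longrightarrow\bigl(\tilde L(\Lambda)^{\geqslant(h_0,\Lambda)-d}\bigr)^*,\qquad g\mapsto gy_\Lambda,
\end{equation}
is injective for every $d$. In particular $y_\Lambda$ has trivial stabilizer in $\tU$.

Put $\xi_1:=\xi+\epsilon h_0$. Only finitely many positive roots vanish on $h_0$, and the height of any other positive root $\alpha$ is at most a constant times $(h_0,\alpha)$. So, adding a small generic strictly dominant element of $\tilde\h_\R$ to $\iota(\xi)$, we obtain an element $\zeta$ that is injective on $\tilde Q$ and has
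\[
\tU_{\zeta>0}\subset\tU_{\xi_1\geqslant0}.
\]

Let $y:=u\tilde uy_\Lambda$ be as in the statement. As $\xi$ is bounded above on $\wt y$, the element $\zeta$ attains its maximum there, at a unique weight $\nu$. We claim that $\nu$ is extremal. Choose $a\in\tilde L(\Lambda)_\nu$ with $y(a)=1$. The form $y\otimes y$ factors through $\tilde L(2\Lambda)$, on which the split Casimir operator acts by $(\Lambda|\Lambda)$. This operator sends $a\otimes a$ to $(\nu|\nu)\,a\otimes a$ plus terms of weights $(\nu+\alpha,\nu-\alpha)$ with $\alpha\neq0$, and $y\otimes y$ kills these terms. Hence $(\nu|\nu)=(\Lambda|\Lambda)$, and $\nu=w\Lambda$ for some $w\in\tilde W$ \cite[Proposition 11.4]{Kac}.

Now $\Lambda\in\wt(w^{-1}y)$. So by \eqref{Ebirk}, $w^{-1}y$ is a multiple of $gy_\Lambda$ for some $g\in\tU$. Put $\zeta':=w^{-1}\zeta$, and factor $g=g_+g_-$ with $g_+\in\tU_{\zeta'>0}$ and $g_-\in\tU_{\zeta'<0}$. We have $\zeta'\leqslant(\zeta',\Lambda)$ on $\wt(gy_\Lambda)$, and applying $g_+^{-1}$ preserves this bound. On the other hand, $\zeta'>(\zeta',\Lambda)$ on every weight of $g_-y_\Lambda$ other than $\Lambda$. Therefore $g_-$ fixes $y_\Lambda$, so $g_-=1$.

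Next factor $g=g_+=g_1g_2$, where $g_1$ involves the roots that $w$ keeps positive and $g_2$ those that it makes negative. Then $wg_1w^{-1}\in\tU_{\zeta>0}$ and $wg_2w^{-1}\in\tB^-$. Hence
\[
y\in\tU_{\zeta>0}\cdot V_w,
\]
where $V_w$ is the finite-dimensional space of covectors supported on the weights in $w\Lambda+\tilde Q^+$. Writing $C_w:=\{g\in\tU:gy_\Lambda\in V_w\}$, we have shown that a very general $\tilde u$ lies, for some $w$, in
\begin{equation}\label{Edense}
U\cdot\tU_{\xi_1\geqslant0}\cdot C_w=U_{\xi_1<0}\cdot\tU_{\xi_1\geqslant0}\cdot C_w.
\end{equation}

There are countably many $w$. So for one of them, the set \eqref{Edense} has dense image in every $\tU^{(d)}$. By \eqref{Eorbit}, the image of $C_w$ lies in a subvariety of dimension at most $\dim V_w$. Counting dimensions and letting $d\to\infty$, we find that the negative eigenspaces of $\xi_1$ on $\tn^+/\iota(\n^+)$ have total dimension at most $\dim V_w$.

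By Lemma \ref{Lideal}, $\xi_1$ is bounded below on the positive roots of $\tg$. So $\xi_1+\epsilon h_0$ is negative on only finitely many of them, and therefore lies in the Tits cone \cite[Proposition 3.12]{Kac}.
\end{proof}

\subsection{Proofs of the branching theorems}

\begin{proof}[Proof of Theorem \ref{Tbranch}]
The inequalities hold on $\overline\Gamma$ by Proposition \ref{Pschub}(1).

Let $\Lambda$ be integral and strictly dominant, and let $\mu\in D\setminus\overline{\Gamma(\Lambda)}$. Take $\xi$ and $c$ from Lemma \ref{Lsep}. By Theorem \ref{THM}(2), for very general $\tilde u$ there is $u\in U$ with $\xi\leqslant c$ on $\wt(u\tilde uy_\Lambda)$. Put
\[
\xi':=\xi+2\epsilon h_0,\qquad c':=c+2\epsilon(h_0,\Lambda),
\]
with $\epsilon>0$ so small that $(\xi',\mu)>c'$. Then $\xi'\leqslant c'$ on $\wt(u\tilde uy_\Lambda)$. By Proposition \ref{Ptits}, we may write $\iota(\xi')=v\eta$ with $\eta$ dominant. Proposition \ref{Pschub}(2) now gives $w$ with $c_v^w\neq0$ and
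\[
(w\eta,\Lambda)\leqslant c'<(\xi',\mu).
\]
So $\mu$ violates \eqref{Eineq}. This proves the assertion on $\overline{\Gamma(\Lambda)}$. By scaling, it holds for all rational strictly dominant $\Lambda$.

Finally, let $(\Lambda,\mu)$ be any real dominant solution of \eqref{Eineq}. For dominant $\Lambda'$, the pair $(\Lambda',\iota^*\Lambda')$ lies in $\overline\Gamma$, and so is also a solution. Choose $\Lambda'$ strictly dominant and arbitrarily small, with $\Lambda+\Lambda'$ rational. Then $(\Lambda+\Lambda',\mu+\iota^*\Lambda')\in\overline\Gamma$ by the previous paragraph. Hence $(\Lambda,\mu)\in\overline\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfaces}]
The first assertion follows from Theorem \ref{THM}(2) and Proposition \ref{Ptits}, on letting $\epsilon\to0$. If $\iota(\xi)=v\eta$ with $\eta$ dominant, then Proposition \ref{Pschub}(2) gives $w$ with $c_v^w\neq0$ and $(w\eta,\Lambda)\leqslant c$. Part (1) of that proposition gives the reverse inequality.
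\end{proof}

\begin{example}
Let $\g\subset\tg$ be the Levi subalgebra attached to a single node $i$. If $v^{-1}\tilde\alpha_i>0$, then $Y_v$ is a point; put $J(v):=\emptyset$. Otherwise $Y_v$ is the torus-stable curve joining $v$ and $s_iv$. Its class involves exactly the $[\Fl_{s_j}]$ with $j$ in the support $J(v)$ of the root $v^{-1}\tilde\alpha_i$. So for $\Lambda$ integral and strictly dominant, $\overline{\Gamma(\Lambda)}$ consists of the $\mu$ with $\mu_i\geqslant0$ and
\[
v^{-1}\mu\ \in\ \Lambda-\sum_{j\in J(v)}\Lambda_j\tilde\alpha_j-\sum_j\R^{\geqslant0}\tilde\alpha_j\qquad\text{for all }v\in\tilde W.
\]
For $\mathfrak{sl}_3$ these are the Gelfand--Tsetlin interlacing conditions.
\end{example}

\begin{re}\label{Rsharp}
Let $\g=\tg$ be indecomposable of infinite type. Then $\Gamma(\Lambda)=\{\Lambda\}$ and $Y_v=\Fl_v$. If $\delta$ is a positive imaginary root with $-\delta$ dominant, then $\Lambda-\delta$ is dominant and satisfies \eqref{Eineq}. So some hypothesis on $\iota(\g)$ is needed in Theorem \ref{Tbranch}. Theorem \ref{THM} applies to such pairs regardless.
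\end{re}

\begin{re}
We do not determine which boundary points of $\overline{\Delta(R)}$ lie in $\Delta(R)$, nor an irredundant sublist of \eqref{Eineq} as in \cite{R1}. For the first question, the proof of Theorem \ref{THM} shows that $\Delta(R)\subset\bigcap_u\conv\wt(uy)$, without closures. We ask whether every rational dominant point of this intersection lies in $\Delta(R)$.
\end{re}

\end{document}
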